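# Exact Persistence Law for Nonlinear Fluctuating Steps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The first-return persistence probability is determined for an equilibrium step with attachment/detachment kinetics and a nonlinear line tension. For every convex step energy with bounded second derivative, and every sampling interval, the probability of no return during $n$ samples is proved to be asymptotic to a positive constant times $n^{-3/4}$. The constant is expressed through the time correlation function and the mean size of a record advance of the step. When the sampling interval is long, the constant also becomes universal. The proof uses time reversal and a feedback coupling of two steps, and does not require Gaussian statistics.

---

The lifetime of a small crystalline structure can be set by the first occasion on which one of its boundaries reaches a given position. Persistence probabilities describe such events. Dougherty et al. [1] measured the probability that a step on Al/Si(111) does not return to its starting position and found a power law with exponent $\theta=0.77\pm0.03$ at three temperatures. This agrees with the value $3/4$ predicted for the linear Langevin equation [2], and it suggests that microscopic details are irrelevant. Later work found that persistence data scale with the ratio of time to sampling interval [3].

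The sharp theory behind these observations is Gaussian. A point on a linear step moves at long times like a fractional Brownian motion with Hurst index $H=1/4$, whose persistence exponent $1-H$ was established by Molchan [4]. Convergence to an exact amplitude for fractional Brownian motion was proved recently by Mönch for $H<1/2$ [5], and by Hashorva and Novikov for all $H$ [6]. These results do not transfer through a central limit theorem. Persistence is a rare event, and it depends on the first few samples, where a nonlinear step is not Gaussian.

For general processes with stationary increments, Aurzada, Guillotin-Plantard and Pène [7] related persistence to the mean running maximum, an idea that is also our starting point. They obtain an amplitude for nearest-neighbor integer paths, where all records have the same size. For unbounded real increments their lower bound loses a slowly varying factor, and their upper bound needs a positive margin from the reference level. Lyu and Sivakoff [8] obtained amplitudes for functionals of Markov chains with diffusive scaling. Here we prove the full asymptotic law for a nonlinear step.

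Let $x_y(t)$ be the step position at site $y\in\mathbb Z$, and let $\xi_y=x_{y+1}-x_y$ be its slope. In units where the mobility and temperature equal one,

$$dx_y=F_y(x)\,dt+\sqrt2\,dW_y,\qquad F_y=V'(\xi_y)-V'(\xi_{y-1}),\tag{1}$$

with independent Brownian motions $W_y$. We assume that $V\in C^2$ is convex, that $V''$ is bounded, and that $\int e^{-V}<\infty$. Neither symmetry nor strict convexity is required. Quadratic $V$ gives the linear model, and $V\propto\sqrt{1+\xi^2}$ gives an energy proportional to the length of the step.

In equilibrium the slopes are independent, with law $\nu\propto e^{-V}$ and variance $\chi$. Unless stated otherwise, the step starts in equilibrium with $x_0(0)=0$. Write $X(t)=x_0(t)$ and $G(t)=\mathbb E X(t)^2$. For a sampling interval $\delta>0$, put

$$p_n=\mathbb P\big(X(\delta)>0,\dots,X(n\delta)>0\big).\tag{2}$$

The probability of no crossing from either side, which is the quantity measured in Ref. [1], is $2p_n$. Define also

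$$M(k\delta)=\max_{0\le j\le k}X(j\delta),\qquad O_k=M(k\delta)-M((k-1)\delta).$$

Sample $k$ is a *record* if $O_k>0$. Let $B$ be fractional Brownian motion with $\mathbb EB(t)^2=t^{1/2}$, and let $\mu=\mathbb E\max_{[0,1]}B$.

**Theorem.** *(i) For every $\delta>0$, the ratio of $\mathbb EM(n\delta)$ to the mean number of records in $n$ samples converges to some $d\in(0,\infty)$. As $n\to\infty$,*

$$p_n\sim\frac{\mu\sqrt{G(n\delta)}}{4\,d\,n}\sim\mathcal A(\delta)\,n^{-3/4},\qquad \mathcal A(\delta)=\frac{\mu}{4d}\Big(\frac{4\chi\delta}{\pi}\Big)^{1/4}.\tag{3}$$

*(ii) If $n$ and $\delta$ tend to infinity in any manner, then $n^{3/4}p_n\to\mathcal A_*$, where*

$$\mathcal A_*=\lim_{n\to\infty}n^{3/4}\,\mathbb P\big(B(1)>0,\dots,B(n)>0\big)\in(0,\infty).$$

*In particular, $\mathcal A(\delta)$ has a limit as $\delta\to\infty$ that does not depend on $V$.*

Subtracting a linear profile, we may assume $\mathbb E\xi_y=0$. The change $x(t)\to\lambda^{-1/2}x(\lambda t)$ preserves the form of Eq. (1) and multiplies $V''$ by $\lambda$. We may therefore assume $0\le V''\le1$ and $\delta\ge1$. Set $\sigma=\delta^{1/4}$ and $\gamma=(4\chi/\pi)^{1/4}$. Constants $C$ depend only on $V$ unless stated otherwise, and never on $\delta$.

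The drift is Lipschitz in each norm $\sum_y e^{-\varepsilon|y|}|x_y|$. Thus Eq. (1) has a pathwise unique solution, with law $\mathbb P_x$, for every initial profile $x$ of subexponential growth. A finite step with free ends is a gradient diffusion, reversible for $dx_0\prod_y\nu(d\xi_y)$, and it converges to the infinite step by Gronwall's inequality. Hence $X$ has stationary increments, and

$$\big(x(t-s)-x_0(t)\big)_{0\le s\le t}\overset{\rm law}{=}\big(x(s)\big)_{0\le s\le t}.\tag{4}$$

The symmetry $x_y\to-x_{-y}$ shows that $X$ and $-X$ have the same law. Together these facts give

$$O_k\overset{\rm law}{=}\Big(\min_{1\le j\le k}X(j\delta)\Big)_+ .\tag{5}$$

So $p_k$ is the probability of a record at sample $k$, and $\mathbb EO_k$ is nonincreasing. The main task is to prove that the number of records per unit height converges.

We begin with the correlation function. Gaussian equilibrium limits for such models are classical [9]. We include a short proof under the present hypotheses, using the forward-backward identity of Lyons and Zheng [10] and a block average in the spirit of Ref. [11].

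**Lemma 1.** *We have $\mathbb E\sup_{s\le t}|X(s)|^8\le Ct^2$, and $T^{-1/4}X(T\,\cdot)$ converges in law to $\gamma B$, locally uniformly. Consequently $G(t)\sim\gamma^2t^{1/2}$, and $\mathbb EM(n\delta)\sim\gamma\mu(n\delta)^{1/4}$ as $n\to\infty$, uniformly in $\delta\ge1$.*

*Proof.* By Eq. (4), the step reversed on $[0,t]$ solves Eq. (1) with another family $\hat W$ of independent Brownian motions. Let $\Phi_z(s,\xi)$ be local $C^2$ functions with polynomially bounded derivatives, and let $\partial_z=\partial/\partial x_z$. The Stratonovich integral

$$\int\Phi_z\circ dx_z=\sqrt2\int\Phi_z\,dW_z+\int(F_z+\partial_z)\Phi_z\,ds$$

changes sign under time reversal. Adding its forward and backward forms gives

$$\int_0^t\sum_z(F_z+\partial_z)\Phi_z\,ds=-\frac1{\sqrt2}\sum_z\Big(\int_0^t\Phi_z\,dW_z+\int_0^t\hat\Phi_z\,d\hat W_z\Big),\tag{6}$$

where $\hat\Phi_z$ is $\Phi_z$ along the reversed path. The $L^2$ norm of Eq. (6) is at most $(2\int_0^t\sum_z\mathbb E\Phi_z^2\,ds)^{1/2}$.

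Take $\Phi_z=1/r$ for $0\le z<r=\lceil\sqrt t\,\rceil$, and zero elsewhere. The average of $x$ over these sites changes by $(r\sqrt2)^{-1}\sum_z(W_z(t)-\hat W_z(t))$, whose $L^8$ norm is at most $C\sqrt{t/r}$. At a fixed time this average differs from $x_0$ by at most $C\sqrt{r-1}$ in $L^8$. Hence $\mathbb E|X(t)|^8\le Ct^2$. Kolmogorov's criterion gives the maximal bound and tightness.

To identify the limit, put $\zeta_y=V'(\xi_y)-\xi_y/\chi$ and

$$\tau(\xi)=e^{V(\xi)}\int_\xi^\infty ue^{-V(u)}du .$$

Then $\tau'=V'\tau-\xi$ and $\mathbb E\tau=\chi$, and convexity gives $|\tau|\le C(1+|\xi|)$. For $y<y'$,

$$\sum_{z=y+1}^{y'}(F_z+\partial_z)\tau(\xi_{y'})=\xi_{y'}-V'(\xi_y)\tau(\xi_{y'}).$$

Let $\bar\xi_y$ and $\bar\tau_y$ be the averages of $\xi_{y'}$ and $\tau(\xi_{y'})$ over $y<y'\le y+m$. Then

$$\chi\zeta_y=-\big[\bar\xi_y-V'(\xi_y)\bar\tau_y\big]+V'(\xi_y)(\chi-\bar\tau_y)+(\bar\xi_y-\xi_y).$$

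Multiply by deterministic coefficients $g_y(s)$, sum and integrate. The first term has the form (6), with $\sum_z\mathbb E\Phi_z^2\le Cm^2\|g\|_2^2$. The second terms are orthogonal for different $y$, since $\mathbb EV'=0$, and have variance at most $C/m$. The third term is summed by parts. This gives

$$\Big\|\int_0^t\sum_yg_y\zeta_y\,ds\Big\|_{L^2}\le Cm\Big(\int_0^t\|g\|_2^2\,ds\Big)^{1/2}+C\int_0^t\Big(\frac{\|g\|_2}{\sqrt m}+m\|\nabla g\|_2\Big)ds.\tag{7}$$

Let $q_t$ be the lattice heat kernel with diffusivity $1/\chi$. Duhamel's formula reads

$$X(t)=\sum_yq_t(y)x_y(0)+\sqrt2\sum_y\int_0^tq_{t-s}(y)\,dW_y-\int_0^t\sum_y\nabla q_{t-s}(y)\zeta_y\,ds.$$

By Fourier transformation, $\|\nabla q_t\|_2\le C(1+t)^{-3/4}$ and $\|\nabla^2q_t\|_2\le C(1+t)^{-5/4}$. Equation (7) with $m=\lceil t^{1/6}\rceil$ shows that the last term is $O(t^{1/6})$ in $L^2$.

The first two terms have the covariance of the stationary linear step. Their increment variance over a time $t$ is

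$$\frac{\chi}{\pi}\int_{-\pi}^{\pi}\frac{1-e^{-t\omega(k)/\chi}}{\omega(k)}\,dk\sim\gamma^2t^{1/2},\qquad\omega(k)=2-2\cos k .$$

The second term is Gaussian. The first is a combination of the independent initial slopes with coefficients bounded by one. Lindeberg's theorem gives convergence of the finite-dimensional distributions, and the maximal bound gives convergence of the moments. ∎

Next we compare two steps driven by the same noise. Their difference $w$ satisfies

$$\dot w_y=a_y(w_{y+1}-w_y)-a_{y-1}(w_y-w_{y-1}),\qquad 0\le a_y(t)\le1,\tag{8}$$

where $a_y$ is an average of $V''$. The generator is bounded on exponentially weighted $\ell^1$ spaces. Its propagator $\Pi_{s,t}(y,z)$ is nonnegative with unit row sums. Adding a damping term $-\lambda_y(t)w_y$, with $\lambda_y\ge0$, only decreases the propagator. For $\ell\ge1$ define

$$\|x\|_\ell=\sup_y\frac{|x_y|}{\ell+|y|/\ell}.$$

This norm is adapted to height $\ell$, distance $\ell^2$ and time $\ell^4$. Put $o_j=\max_{|y|\le2^j\ell^2}|x_y(0)|$. Then $\|x(0)\|_\ell\le\sup_{j\ge0}o_j/(2^{j-1}\ell)$, and Doob's inequality gives

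$$\mathbb Eo_j^8\le C2^{4j}\ell^8,\qquad\mathbb E\|x(0)\|_\ell^8\le C.\tag{9}$$

**Lemma 2.** *If $r\ge1$ and $0\le t-s\le r^2$, then $\sum_z\Pi_{s,t}(0,z)|z|\le15r$. Hence, with or without damping,*

$$\sup_{t\le\ell^4}|w_0(t)|\le16\,\ell\,\|w(0)\|_\ell.\tag{10}$$

*Proof.* Start Eq. (8) at time $s$ from $w_y=(-y)_+$. Then $v_y=w_y-w_{y+1}$ starts from $\mathbf 1_{y<0}$ and solves

$$\dot v_y=a_{y+1}v_{y+1}-2a_yv_y+a_{y-1}v_{y-1}.$$

So $v\ge0$, and $\sum_ye^{y/r}v_y$ grows at rate at most $2\cosh(1/r)-2\le2/r^2$, from an initial value at most $r$. Therefore $w_0(t)=\sum_{y\ge0}v_y(t)\le e^2r$. Add the mirror image. Taking $r=\ell^2$ gives Eq. (10). ∎

The next lemma says that a step which is not too rough can imitate an equilibrium step exactly, with a probability that does not deteriorate as the scale grows. The use of feedback and a change of measure comes from the coupling approach to ergodicity [12]. We choose the feedback so that its cost is independent of scale.

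**Lemma 3.** *For every $K\ge1$ there are $K'\ge K$, an integer $\Lambda\ge2$ and $c>0$, depending only on $K$ and $V$, with the following property. Let $\ell\in\sigma\mathbb N$ and $t_2=\Lambda\ell^4$. For a path $z$, let $\Theta(z)$ be the vector with entries*

$$\max\{K'\ell,z(0),z(\delta),\dots,z(k\delta)\},\qquad0\le k\le t_2/\delta.$$

*Then $\mathbb P(X(t_2)>(K'+1)\ell)\ge1/3$. Moreover, whenever $\|x\|_\ell\le K$ and $E$ is a Borel set,*

$$\mathbb P_x\big(\Theta(x_0)\in E\big)\ge c\,\Big(\mathbb P\big(\Theta(X)\in E\big)-\tfrac1{12}\Big)_+^2 .\tag{11}$$

*Proof.* Put $r=\ell^2$ and $t_1=\ell^4$, and let $x^*$ be an equilibrium step. By Lemma 1 and Eq. (9), there is a constant $K^*$ such that

$$\mathcal G=\Big\{\|x^*(0)\|_\ell\le K^*,\ \sup_{t\le t_1}|x_0^*(t)|\le K^*\ell\Big\}$$

has probability at least $11/12$. Set $K'=K^*+16(K+K^*)$. The first assertion holds for large $\Lambda$ by Lemma 1. In the rest of the proof $C$ may depend on $K$. Condition on a profile $x^*(0)$ with $\|x^*(0)\|_\ell\le K^*$.

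Define

$$D_y(t)=1+y^2+(t_1-1-t)_+,\qquad\psi_y(t)=e^{-|y|/r}/D_y(t).$$

Let $\tilde x$ start from $x$ and solve Eq. (1) with the noise of $x^*$ and the additional drift $-\lambda\psi_yw_y$. Here $w=\tilde x-x^*$, and $\lambda$ is a constant to be chosen. Then $w$ solves Eq. (8) with damping $\lambda\psi$.

We estimate $\mathcal E=\sum_y\psi_yw_y^2$ by the weighted method of Davies [13]. The identity

$$\nabla(\psi w)_y\nabla w_y=\big(\nabla(\sqrt\psi\,w)_y\big)^2-(\nabla\sqrt\psi)_y^2\,w_yw_{y+1}$$

and the bounds $0\le a_y\le 1$ give

$$\dot{\mathcal E}\le\sum_y\big[\dot\psi_y+(\nabla\sqrt\psi)_y^2+(\nabla\sqrt\psi)_{y-1}^2-2\lambda\psi_y^2\big]w_y^2 .$$

Since $\sqrt{D_y}\ge1$ is 1-Lipschitz in $y$, the first three terms in the bracket are at most an absolute constant times $\psi_y(D_y^{-1}+r^{-2})$. Also $D_y^{-1}\le e\psi_y$ for $|y|\le r$, and $D_y^{-1}\le r^{-2}$ otherwise. For a suitable absolute constant $\lambda$ we obtain

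$$\dot{\mathcal E}\le-\sum_y\psi_y^2w_y^2+\lambda r^{-2}\mathcal E .$$

Initially $D_y\ge r^2$, so

$$\mathcal E(0)\le(K+K^*)^2r^{-1}\sum_ye^{-|y|/r}(1+|y|/r)^2\le C.$$

It follows that, for every realization of the noise,

$$\int_0^{t_2}\sum_y\psi_y^2w_y^2\,dt\le e^{\lambda\Lambda}\mathcal E(0)\le C.\tag{12}$$

We now remove the remaining discrepancy at the origin. Let $\vartheta(t)=\min\{1,(t-t_1+1)_+\}$, let $e_0$ be the unit vector at site 0, and put $x^c=\tilde x-\vartheta w_0e_0$. This process starts from $x$ and solves Eq. (1) with the additional drift

$$u=-\lambda\psi w+F(\tilde x)-F(x^c)-\tfrac{d}{dt}(\vartheta w_0)\,e_0 .$$

The terms after the first vanish unless $t\ge t_1-1$ and $|y|\le1$. In that region they are bounded by $C(|w_{-1}|+|w_0|+|w_1|)$, and $\psi_y\ge1/(2e)$. Equation (12) therefore gives $\int_0^{t_2}\sum_yu_y^2\,dt\le C$.

By Girsanov's theorem and pathwise uniqueness, $x^c$ has law $\mathbb P_x$ under a measure whose density $\rho$ satisfies $\mathbb E\rho^{-1}\le C$. The Cauchy–Schwarz inequality gives

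$$\mathbb P\big(\Theta(x^c_0)\in E\mid x^*(0)\big)^2\le C\,\mathbb P_x\big(\Theta(x_0)\in E\big).$$

On $\mathcal G$, Eq. (10) shows that $x_0^c$ and $x_0^*$ are both at most $K'\ell$ up to time $t_1$. After $t_1$ they coincide. Thus $\Theta(x^c_0)=\Theta(x^*_0)$ on $\mathcal G$. Averaging over $x^*(0)$ proves Eq. (11). ∎

To apply Lemma 3 near a record, we must exclude the possibility that records are set mainly by exceptionally rough steps. For a sampling time $t$, write

$$U(t)=M(t)-X(t),\qquad R_t=\|x(t)-x_0(t)\|_\ell .$$

**Lemma 4.** *For $t\in\delta\mathbb N$, $\ell\ge\sigma$, $K\ge1$ and $\beta\ge0$,*

$$\mathbb P(U(t)\le\ell)\le C\ell^3t^{-3/4},\qquad \mathbb P(U(t)\le\beta\ell,\ R_t>K)\le C\,\frac{(\beta+K)^3}{K^8}\,\ell^3t^{-3/4}.$$

*Proof.* By Eq. (4), $(U(t),R_t)$ has the law of $(M(t),\|x(0)\|_\ell)$. Let

$$\Gamma=\sup_{h\ge\sigma}h^{-3}\,\mathbb P(M(t)\le h)<\infty.$$

We first show that

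$$\mathbb P\big(M(t)\le\beta\ell,\ \|x(0)\|_\ell>K\big)\le C\Gamma\ell^3(\beta+K)^3K^{-8}.\tag{13}$$

It suffices to treat large $K$. Put $v_i=2^{i-1}K\ell$. If $\|x(0)\|_\ell>K$, then $v_i<o_j\le2v_i$ for some $i\ge j\ge0$. By Eq. (9), $\mathbb P(o_j>v_i)\le CK^{-8}2^{4j-8i}\le1/2$.

Fix $i$ and $j$. Resample independently the initial slopes on which $o_j$ depends, keep the other slopes and the noise, and mark the new step by primes. If $o_j\le2v_i$ and $o_j'\le v_i$, the two initial profiles differ by at most $3v_i$ everywhere. Equation (8) then gives $M'(t)\le M(t)+3v_i$. Now $o_j'$ is independent of the original step, and $o_j$ is independent of the new step. Hence

$$\tfrac12\,\mathbb P\big(M(t)\le\beta\ell,\ v_i<o_j\le2v_i\big)\le\mathbb P(o_j>v_i)\,\mathbb P\big(M(t)\le\beta\ell+3v_i\big).$$

The right side is at most $C\Gamma\ell^3(\beta+K)^3K^{-8}2^{4j-5i}$. Summing over $i\ge j\ge0$ proves Eq. (13).

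It remains to bound $\Gamma$. Take $\beta=1$ and fix $K$ so large that the right side of Eq. (13) is at most $\Gamma\ell^3/16$. Let $\ell\in\sigma\mathbb N$. On $\{U(t)\le\ell,\ R_t\le K\}$ we have $\|x(t)-M(t)\|_\ell\le K+1$. By Lemma 3 and the Markov property, the maximum then rises by at least $\ell$ within time $\Lambda\ell^4$, with conditional probability at least $c/16$.

On the other hand, $\mathbb EO_k$ is nonincreasing, so Lemma 1 gives

$$\mathbb E\big[M(t+\Lambda\ell^4)-M(t)\big]\le\frac{\Lambda\ell^4}{t}\,\mathbb EM(t)\le C\ell^4t^{-3/4}.$$

Combining these estimates,

$$\mathbb P(U(t)\le\ell)\le\big(\Gamma/16+Ct^{-3/4}\big)\ell^3 .$$

Every $h\ge\sigma$ has some $\ell\in\sigma\mathbb N$ in $[h,2h]$. Thus $\Gamma\le\Gamma/2+Ct^{-3/4}$, and so $\Gamma\le Ct^{-3/4}$. ∎

These bounds control both unusually large and unusually small advances of the maximum.

**Lemma 5.** *Let $t\in\delta\mathbb N$, $\ell\in\sigma\mathbb N$ and $\Delta_t=M(t+\ell^4)-M(t)$. On an enlarged probability space there is a variable $N_t\ge R_t$ such that $\Delta_t\le(N_t\ell-U(t))_+$ and, for $K\ge1$,*

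$$\mathbb P(\Delta_t>0,\ N_t>K)\le CK^{-5}\ell^3t^{-3/4},\qquad\mathbb E[\Delta_t;\,N_t>K]\le CK^{-4}\ell^4t^{-3/4}.\tag{14}$$

*Moreover, for $k\ge1$ and $0<u\le1$,*

$$\mathbb P(0<O_{k+1}\le u\sigma)\le Cu^{5/8}k^{-3/4}.\tag{15}$$

*Proof.* Start an independent equilibrium profile $x^*$ at time $t$, with $x^*_0=0$, and drive it with the noise of $x$. Measure its time from $t$, and put

$$Z=16\|x^*(0)\|_\ell+\ell^{-1}\sup_{s\le\ell^4}x_0^*(s),\qquad N_t=16R_t+Z .$$

Then $Z$ is independent of the history up to $t$, and $\mathbb EZ^8\le C$. By Eq. (10), $X$ rises by at most $N_t\ell$ during $[t,t+\ell^4]$, which gives the bound on $\Delta_t$. Lemma 4 and the independence of $Z$ give

$$\mathbb P\big(N_t>K,\ U(t)\le2K\ell\big)\le CK^{-5}\ell^3t^{-3/4}.$$

On $\{\Delta_t>0,\ K<N_t\le2K\}$, both $U(t)$ and $\Delta_t$ are at most $2K\ell$. Summing over dyadic multiples of $K$ gives Eq. (14).

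For Eq. (15), let $t=k\delta$, and let $n_0\le61\sigma^2$ be the number of sites with $|y|\le30\sigma^2$. Consider the standard normal variable

$$Y=(n_0\delta)^{-1/2}\sum_{|y|\le30\sigma^2}\big(W_y(t+\delta)-W_y(t)\big).$$

Condition on the history up to $t$ and on the part of the noise orthogonal to $Y$. Increasing $Y$ by $z>0$ adds the drift $\sqrt2\,z/\sqrt{n_0\delta}$ at these sites during $[t,t+\delta]$. By Lemma 2, $\Pi_{s,t+\delta}(0,\cdot)$ gives these sites mass at least $1/2$. So $X(t+\delta)$ increases by at least $z\sqrt{\delta/(2n_0)}\ge z\sigma/12$.

Given the history, $X(t+\delta)$ therefore falls in any interval of length $u\sigma$ with probability at most $5u$. Now take $\ell=\sigma$, so that $\Delta_t=O_{k+1}$. Then

$$\mathbb P(0<O_{k+1}\le u\sigma)\le\mathbb P(\Delta_t>0,\ N_t>K)+5u\,\mathbb P(U(t)\le K\sigma)\le C(K^{-5}+uK^3)k^{-3/4}.$$

Choose $K=u^{-1/8}$. ∎

We can now prove a renewal theorem for the records. Put $T=n\delta$ and

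$$g(u)=\frac{\sigma}{\mathbb EM(T)}\sum_{k=1}^n\mathbb P(O_k>u\sigma),\qquad u\ge0 .\tag{16}$$

This is a nonincreasing probability density, depending on $n$ and $\delta$.

**Lemma 6.** *Let $f:[0,\infty)\to[0,1]$ be continuous. Then $\int fg$ converges as $n\to\infty$ at fixed $\delta$. It also converges as $\min(n,\delta)\to\infty$.*

*Proof.* We treat both limits together. Consider sequences with $n\to\infty$, where $\delta$ is either fixed or tends to infinity. The samples $(X(k\delta)/\sigma)_{k\ge0}$ have a limiting finite-dimensional law $\mathcal L$. In the first case this is their own law, and in the second it is that of $(\gamma B(k))_{k\ge0}$. We show that any two subsequential limits of $\int fg$ with the same $\mathcal L$ coincide.

For a level $b\ge0$, let $\Omega_b$ be the amount by which the first sample above $b$ exceeds $b$. Put $\varphi(b)=f(\Omega_b/\sigma)$, with $\varphi(b)=0$ if $b<0$ or if there is no such sample. Let $Q$ be the probability measure on pairs (trajectory, level) given by

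$$dQ=\mathbf 1_{\{0\le b<M(T)\}}\,db\,d\mathbb P\big/\mathbb EM(T).$$

Splitting the levels according to the record that passes them gives $\mathbb E_Q\varphi(b)=\int fg$. Shifting $b$ by a fixed multiple of $\sigma$ changes $Q$ by $O(n^{-1/4})$ in total variation.

The random functions $S(v)=\sigma^{-1}\int_b^{b+\sigma v}\varphi$ are 1-Lipschitz, and hence tight under $Q$. Pass to a subsequence along which $\int fg$ converges and $S$ converges in law. By the approximate shift invariance of $Q$, the limiting $S$ has stationary increments. Birkhoff's theorem shows that $S(v)/v$ has an almost sure limit, possibly random, which is the same for $v\to+\infty$ and $v\to-\infty$.

Fix $\varepsilon>0$ and $K\ge1$. Take $K'$, $\Lambda$ and $c$ from Lemma 3 applied with $2K$. For an integer $L\ge1$, put $\ell=L\sigma$ and

$$I(b)=\frac1\ell\int_{b-\ell}^b\varphi,\qquad J(b)=\sup_{|v|,|v'|\le(K'+1)\ell}|I(b+v)-I(b+v')| .$$

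The variable $J(b)$ is a continuous functional of $S$. For the limiting $S$ it tends to zero almost surely as $L\to\infty$. Therefore

$$\lim_{L\to\infty}\limsup_n\,Q(J>\varepsilon)=0 .\tag{17}$$

Let $\mathcal H=\{M(t_2)>(K'+1)\ell\}$ and $I^*=I((K'+1)\ell)$. In terms of $\Theta/\sigma$, the set $\mathcal H$ is open, and $I^*$ is a continuous function on it. Under $\mathcal L$, the probability of $\mathcal H$ is at least $1/3$. Let $\alpha_L$ be a median of $I^*$ conditional on $\mathcal H$ under $\mathcal L$. *This number does not depend on the subsequence.*

The two open sets

$$\mathcal H\cap\{I^*>\alpha_L-\varepsilon\},\qquad\mathcal H\cap\{I^*<\alpha_L+\varepsilon\}$$

each have $\mathcal L$-probability at least $1/6$. Far enough along the sequence, each has equilibrium probability at least $1/7$. By Eq. (11), each then has $\mathbb P_x$-probability at least $c'=c(\frac17-\frac1{12})^2$ whenever $\|x\|_\ell\le2K$.

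Consider the grid times $t=0,\ell^4,2\ell^4,\dots$ below $T$. Call $t$ *deviant* if

$$\|x(t)-M(t)\|_\ell\le2K\qquad\text{and}\qquad|I(M(t))-\alpha_L|>2\varepsilon .$$

This event is determined by the history up to $t$. Apply the Markov property, measuring heights from $M(t)$, and use whichever of the two open sets lies away from $I(M(t))$. At a deviant time, with conditional probability at least $c'$,

$$M(t+t_2)>M(t)+\ell\qquad\text{and}\qquad\big|I(M(t)+(K'+1)\ell)-I(M(t))\big|>\varepsilon .\tag{18}$$

When Eq. (18) holds, $J(b)>\varepsilon$ for every $b\in[M(t),M(t)+\ell)$. By the first condition in Eq. (18), any level belongs to at most $\Lambda$ such intervals. All these intervals lie in $[0,M(T)+\ell)$. Hence

$$c'\ell\;\mathbb E\,\#\{\text{deviant times}\}\le\Lambda\big(Q(J>\varepsilon)\,\mathbb EM(T)+\ell\big).\tag{19}$$

Each level $b\in[0,M(T))$ lies in $[M(t),M(t)+\Delta_t)$ for exactly one grid time $t$. Suppose that $t>0$, $N_t\le K$ and $J(b)\le\varepsilon$. Lemma 5 gives $\Delta_t\le K\ell$ and $\|x(t)-M(t)\|_\ell\le2K$. If in addition $|I(b)-\alpha_L|>3\varepsilon$, then $t$ is deviant.

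The levels with $t=0$ have mean total length at most $C\ell$, by Lemma 1. Those with $t>0$ and $N_t>K$ have mean total length at most $CK^{-4}T^{1/4}$, by summing Eq. (14) over the grid. Together with Eq. (19), this yields

$$Q\big(|I-\alpha_L|>3\varepsilon\big)\le\Big(1+\frac{K\Lambda}{c'}\Big)Q(J>\varepsilon)+\frac{CK^{-4}T^{1/4}+(C+K\Lambda/c')\,\ell}{\mathbb EM(T)},$$

where $C$ does not depend on $K$. Approximate shift invariance also gives $\mathbb E_QI-\mathbb E_Q\varphi\to0$ at fixed $L$. Let $n\to\infty$ and then $L\to\infty$. By Lemma 1 and Eq. (17),

$$\limsup_{L\to\infty}\Big|\lim_n\int fg-\alpha_L\Big|\le3\varepsilon+CK^{-4}.$$

The same numbers $\alpha_L$ serve for every subsequence. Two subsequential limits therefore differ by at most $6\varepsilon+2CK^{-4}$, with $\varepsilon$ and $K$ arbitrary. ∎

*Proof of the Theorem.* Work in either limit of Lemma 6. Sum Eqs. (14) and (15) over $k$, taking $\ell=\sigma$. For $0<u\le1$ and $K\ge1$ this gives

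$$g(0)-g(u)\le Cu^{5/8}+o(1),\qquad\int_K^\infty g\le CK^{-4}+o(1).$$

If $f$ is supported in $[0,u]$ and not identically zero, then $\int fg/\int f$ lies between $g(u)$ and $g(0)$. Lemma 6 and the first bound show that $g(0)$ converges to a finite limit $\kappa$. The second bound gives $Kg(0)\ge\int_0^Kg\ge1/2$ for large $K$ and $n$, so $\kappa>0$.

By Eqs. (5) and (16), the mean number of records is

$$\sum_{k\le n}p_k=g(0)\,\mathbb EM(T)/\sigma\sim\kappa\gamma\mu\,n^{1/4}.$$

Since $p_k$ is nonincreasing, $p_n$ lies between its averages over $(n,(1+\varepsilon)n]$ and $((1-\varepsilon)n,n]$. Letting $\varepsilon\to0$ gives $n^{3/4}p_n\to\kappa\gamma\mu/4$ in both limits. At fixed $\delta$ this is Eq. (3), with $d=\sigma/\kappa$.

In the joint limit, call the constant $\mathcal A_*$. For fixed $n$, Lemma 1 gives $p_n\to\mathbb P(B(1)>0,\dots,B(n)>0)$ as $\delta\to\infty$. Because the joint limit exists, it equals the iterated limit in part (ii). ∎

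The theorem distinguishes two kinds of universality in step persistence. The pure $t^{-3/4}$ law, with no logarithmic correction, holds for every admissible step energy and every sampling interval. The amplitude in Eq. (3) depends on the microscopic dynamics only through $G(t)$ and the mean record size $d$. When sampling is slow compared with the microscopic time, this dependence cancels, and the no-crossing probability approaches $2\mathcal A_*(t/\delta)^{-3/4}$ regardless of stiffness, mobility, temperature or anharmonicity. This derives, for a nonlinear step, the scaling with $t/\delta$ studied in Ref. [3].

The argument gives no rate of convergence and no closed form for $d$ or $\mathcal A_*$. It concerns an infinite step, so it does not address the exponential decay that Ref. [1] found for a fixed reference position. It also does not cover edge-diffusion kinetics, for which the comparison principle behind Lemma 2 fails. Within its range, Eq. (3) can be tested without an adjustable parameter, since $p_n$, $G$ and $d$ can all be extracted from the same line scans.

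---

[1] D. B. Dougherty, I. Lyubinetsky, E. D. Williams, M. Constantin, C. Dasgupta, and S. Das Sarma, *Experimental persistence probability for fluctuating steps*, arXiv:cond-mat/0209068 (2002).

[2] J. Krug, H. Kallabis, S. N. Majumdar, S. J. Cornell, A. J. Bray, and C. Sire, Phys. Rev. E **56**, 2702 (1997).

[3] M. Constantin et al., *Persistence in nonequilibrium surface growth*, arXiv:cond-mat/0401438; D. B. Dougherty et al., *Sampling time effects for persistence and survival in step structural fluctuations*, arXiv:cond-mat/0410094.

[4] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[5] C. Mönch, *Local structure at the maximum and sharp persistence asymptotics of rough fractional Brownian motion*, arXiv:2607.21374 (2026).

[6] E. Hashorva and S. Novikov, *Sharp persistence asymptotics for fractional Brownian motion*, arXiv:2612.33510 (2026).

[7] F. Aurzada, N. Guillotin-Plantard, and F. Pène, Stochastic Process. Appl. **128**, 1750 (2018).

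[8] H. Lyu and D. Sivakoff, *Persistence of sums of correlated increments and clustering in cellular automata*, arXiv:1706.08117.

[9] H. Spohn, Commun. Math. Phys. **103**, 1 (1986); G. Giacomin, S. Olla, and H. Spohn, Ann. Probab. **29**, 1138 (2001).

[10] T. J. Lyons and W. Zheng, Astérisque **157–158**, 249 (1988).

[11] P. Gonçalves, M. Jara, and M. Simon, J. Stat. Phys. **166**, 90 (2017).

[12] J. C. Mattingly, Commun. Math. Phys. **230**, 421 (2002); M. Hairer, Probab. Theory Relat. Fields **124**, 345 (2002); M. Hairer, J. C. Mattingly, and M. Scheutzow, ibid. **149**, 223 (2011).

[13] E. B. Davies, Amer. J. Math. **109**, 319 (1987).
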